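\documentclass[10pt,aps,pra,onecolumn,notitlepage]{revtex4-1}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}
\theoremstyle{remark}
\newtheorem{exm}{Example}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\def\Ha{\mathcal{H}}
\def\Se{\mathcal{S}}
\def\I{\mathds{1}}
\def\<{\langle}
\def\>{\rangle}
\def\chsh{\text{CHSH}}
\def\inn{\text{in}}
\def\out{\text{out}}
\def\eps{\varepsilon}
\def\Oe{O(\sqrt{\varepsilon})}

\begin{document}
\title{Stability, dimension and coherence of quantum implementations of the Popescu-Rohrlich box}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jen\v{c}ov\'a and Pl\'avala proved that non-signaling qubit channels with CHSH value $4$ are entanglement-breaking. We show that a non-signaling qubit channel with CHSH value $X$ lies within distance $O(\sqrt{4-X})$ of a channel that measures its input and prepares maximally entangled states, and that this exponent is optimal. The result holds for every extremal non-local box with two outcomes, implemented in the smallest possible dimensions, and it fails as soon as any one of the four local dimensions is increased. In arbitrary dimensions the trade-off between non-locality and coherence survives for the marginal channels, for which we prove the tight inequality $X^2+8\kappa^2\le 16$, where $\kappa$ is the worst-case surviving coherence.
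\end{abstract}

\maketitle

\section{Introduction}

The CHSH quantity \cite{CHSH} is at most $2$ in local theories and at most $2\sqrt2$ for local measurements on a quantum state \cite{Cirelson}. Its algebraic maximum $4$ is reached by the non-signaling box of Popescu and Rohrlich \cite{PR}, the PR-box. Although no quantum state produces this box, non-signaling quantum channels do \cite{BGNP,PHHH,HobanSainz,PlavalaZiman}. They are called PR-channels.

The first PR-channels to be found were all of the measure-and-prepare type, and Pl\'avala and Ziman asked whether there are intrinsically non-classical ones \cite{PlavalaZiman}. Jen\v{c}ov\'a and Pl\'avala \cite{JP} described all PR-channels whose two inputs and two outputs are qubits and proved that they are entanglement-breaking. They left open what happens in higher dimensions and for non-maximal violation, and they suggested that there might be a trade-off between the CHSH value and some notion of quantumness of the channel. Related work has produced a non-localizable channel that is not entanglement-breaking \cite{DFP}, and has studied which non-signaling channels can be simulated with classical boxes and entanglement \cite{Schmid,KSB}. As far as we know, the questions of \cite{JP} have remained open.

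In this paper we obtain three results on these questions. The main one, Thm.~\ref{thm:main}, strengthens the theorem of \cite{JP}. For every non-signaling qubit channel $\Phi$ and every CHSH experiment on it, there is a non-signaling entanglement-breaking channel $\Psi$ with
\begin{equation}\label{eq:intro}
\|\Phi-\Psi\|_\diamond\le K\sqrt{4-X_\chsh},
\end{equation}
where $K$ is a universal constant. The square root cannot be improved. The theorem covers not only the PR-box but all extremal non-local boxes with two outcomes and any number of settings, once redundant settings are removed and the dimensions are minimal. The proof in \cite{JP} uses the sufficiency of the PPT criterion on $\mathbb C^2\otimes\mathbb C^3$, which is not available under perturbations or for more settings. We construct the separable approximation directly.

The second result, Thm.~\ref{thm:dim}, determines all dimensions in which such a theorem can hold. If any one of the four local dimensions exceeds its minimal value, then some exact implementation is not entanglement-breaking. With large enough outputs it may even be reversible.

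The third result, Thm.~\ref{thm:tradeoff}, is a tight trade-off valid in all dimensions. It concerns the marginal channels seen by Alice and Bob, and it interpolates between the Tsirelson bound, for reversible marginals, and the value $4$, which requires that some coherence is destroyed completely. It also yields all maximally incompatible pairs of two-outcome measurements on channels, previously classified for qubits \cite{JP}. Other trade-offs have been studied between non-locality and entangling power for a family of channels \cite{PHHH}, and between non-locality and measurement disturbance for boxes \cite{Lodyga}. Closer in technique are the bounds on quantum CHSH strategies with biased \cite{LLP} or leaked \cite{RamanathanLiu,Sengupta,Zapatero} settings.

We fix the notation in Sec.~\ref{sec:overview}. The trade-off comes first, in Sec.~\ref{sec:marginals}, because the other results depend on it. Sec.~\ref{sec:minimal} contains the main theorem and an example showing that it is optimal, and Sec.~\ref{sec:higher} treats higher dimensions. Two longer proofs are given in the appendices.

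\section{Overview of non-signaling channels and boxes}\label{sec:overview}

\subsection{Quantum channels}

All Hilbert spaces are finite dimensional, $\|\cdot\|$ is the operator norm, $\|\cdot\|_1$ the trace norm and $\|\cdot\|_\diamond$ the diamond norm. We write $\sigma_1=|0\>\<1|+|1\>\<0|$ and $\sigma_3=|0\>\<0|-|1\>\<1|$. A channel $\Lambda:B(\Ha_\inn)\to B(\Ha_\out)$ has the form $\Lambda(Z)=\Tr_E(VZV^*)$ with an isometry $V:\Ha_\inn\to\Ha_\out\otimes\Ha_E$, and $\Lambda^c(Z)=\Tr_\out(VZV^*)$ is its complementary channel. The Choi matrix is $\sum_{\alpha,\beta}\Lambda(|\alpha\>\<\beta|)\otimes|\alpha\>\<\beta|$. An \emph{instrument of} $\Lambda$ is a finite family of completely positive maps $\Lambda_k$ with sum $\Lambda$. We use the following standard facts.
\begin{enumerate}
\item[(F1)] The instruments of $\Lambda$ are exactly the families $\Lambda_k(Z)=\Tr_E((\I\otimes N_k)VZV^*)$, where $\{N_k\}$ is a POVM on $\Ha_E$ \cite{Raginsky}.
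\item[(F2)] The fidelity $F(\rho,\rho')=\|\sqrt\rho\sqrt{\rho'}\|_1$ is concave in each argument and does not decrease under channels, in particular under measurements. For unit vectors $\xi,\eta$, Uhlmann's theorem gives $F(\Lambda^c(|\xi\>\<\xi|),\Lambda^c(|\eta\>\<\eta|))=\|\Lambda(|\xi\>\<\eta|)\|_1$ \cite{Watrous}.
\item[(F3)] $\Lambda$ is \emph{reversible}, that is, some channel is its left inverse, if and only if $\Lambda^c$ is constant on states \cite{KL}.
\item[(F4)] $\Lambda$ is entanglement-breaking if and only if its Choi matrix is separable, if and only if it is a measure-and-prepare channel \cite{HSR}.
\end{enumerate}

We quantify how much coherence survives a channel by
\begin{equation}
\kappa(\Lambda)=\min_{\|\xi\|=\|\eta\|=1}\|\Lambda(|\xi\>\<\eta|)\|_1\in[0,1].
\end{equation}
By (F2), this is also the minimum of $F(\Lambda^c(\rho),\Lambda^c(\rho'))$ over all pairs of states. By (F3), $\kappa(\Lambda)=1$ if and only if $\Lambda$ is reversible. We write $\hat\Lambda(Z)=\Lambda(Z)\otimes\I_2/2$ for the channel with an additional maximally mixed qubit at the output. Clearly $\kappa(\hat\Lambda)=\kappa(\Lambda)$.

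\begin{exm}[Dephasing]\label{exm:deph}
Let $p\in[0,1/2]$ and $\gamma=2\sqrt{p(1-p)}$. The qubit channel $\Delta_\gamma$ with Kraus operators $\mathrm{diag}(\sqrt{1-p},\sqrt p)$ and $\mathrm{diag}(\sqrt p,\sqrt{1-p})$ multiplies the off-diagonal entries by $\gamma$. With $Z'=\Delta_\gamma(Z)$ we have $2\gamma Z=(1+\gamma)Z'-(1-\gamma)\sigma_3Z'\sigma_3$. Hence $\|Z'\|_1\ge\gamma\|Z\|_1$, with equality for $Z=|0\>\<1|$, and so $\kappa(\Delta_\gamma)=\gamma$.
\end{exm}

\subsection{Bipartite channels and their measurements}

A channel $\Phi:B(\Ha_{A,\inn}\otimes\Ha_{B,\inn})\to B(\Ha_{A,\out}\otimes\Ha_{B,\out})$ is \emph{non-signaling} if there are channels $\Phi_A$, $\Phi_B$, called its \emph{marginals}, such that \cite{BGNP,PHHH}
\begin{equation*}
\Tr_B\Phi(Z)=\Phi_A(\Tr_BZ),\qquad \Tr_A\Phi(Z)=\Phi_B(\Tr_AZ).
\end{equation*}

The most general two-outcome measurement on a channel \cite{Ziman,CDP} is given by a unit vector $\psi\in\Ha_\inn\otimes\Ha_R$, where $\Ha_R$ is an arbitrary ancilla, and a Hermitian contraction $A$ on $\Ha_\out\otimes\Ha_R$. The channel is applied to $\psi$, and the outcome $a\in\{0,1\}$ corresponds to the effect $(\I+(-1)^aA)/2$. We call $\rho=\Tr_R|\psi\>\<\psi|$ the \emph{probe} of the measurement.

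Let Alice have measurements $(\psi_x,A_x)$ with probes $\rho_x$, $x=0,\dots,m-1$, and let Bob have measurements $(\phi_y,B_y)$, $y=0,\dots,n-1$. We denote by $\<A_x\>$, $\<B_y\>$ and $\<A_xB_y\>$ the expectations of $(-1)^a$, $(-1)^b$ and $(-1)^{a+b}$ when these measurements are applied to a non-signaling channel.

\subsection{Review of the CHSH inequality and XOR boxes}

The CHSH quantity is $X_\chsh=\<A_0B_0\>+\<A_0B_1\>+\<A_1B_0\>-\<A_1B_1\>$. Let $g$ be an $m\times n$ matrix of bits, $m,n\ge2$. The corresponding \emph{XOR box} gives probability $1/2$ to each of the two pairs of outcomes with $a\oplus b=g(x,y)$. The PR-box is the case $m=n=2$, $g(x,y)=xy$.

\emph{Throughout the paper we assume that no two rows and no two columns of $g$ are equal or complementary.} Every non-local extremal box with two outcomes takes this form after deleting the settings that are deterministic or that repeat another setting up to a flip of the outcome \cite{BarrettPironio,JonesMasanes}.

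A non-signaling channel together with measurements as above is an \emph{implementation of $g$ with error $\eps$} if the probability of $a\oplus b\ne g(x,y)$ is at most $\eps$ for all $x,y$. For the PR-box these four probabilities sum to $(4-X_\chsh)/2$, so every CHSH experiment is an implementation with this error.

By the assumption on $g$, for any $x\ne x'$ there are $y,y'$ such that $g(x,y)\oplus g(x,y')\oplus g(x',y)\oplus g(x',y')=1$. After suitable flips of outcomes, these four measurements have
\begin{equation}\label{eq:subchsh}
X_\chsh\ge4-8\eps .
\end{equation}
Moreover, $|\<A_x\>-(-1)^{g(x,y)}\<B_y\>|\le2\eps$ for all $x,y$. Following the cycle $x,y,x',y',x$ reverses the sign, so that
\begin{equation}\label{eq:unbiased}
|\<A_x\>|\le4\eps .
\end{equation}
The same holds for Bob. In particular, an implementation with $\eps=0$ reproduces the XOR box, and we call it \emph{exact}.

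\section{CHSH violation and the marginal channels}\label{sec:marginals}

In this section all dimensions are arbitrary. For two probability distributions $p_0,p_1$ on a finite set we put
\begin{equation*}
\chi(p_0,p_1)=2\sum_k\sqrt{p_0(k)^2+p_1(k)^2}.
\end{equation*}
Since $\sqrt{s^2+t^2}\ge(s+t)/\sqrt2$, we have $\chi\ge2\sqrt2$, with equality if and only if $p_0=p_1$. The planar vectors $\big(\sqrt{p_0(k)^2+p_1(k)^2},\sqrt{2p_0(k)p_1(k)}\big)$ have lengths $p_0(k)+p_1(k)$, so their sum has length at most $2$. This gives
\begin{equation}\label{eq:chi}
\chi(p_0,p_1)^2+8\Big(\sum_k\sqrt{p_0(k)p_1(k)}\Big)^2\le16 .
\end{equation}

\begin{prop}\label{prop:instrument}
(i) For every CHSH experiment on a non-signaling channel $\Phi$, in which Alice has probes $\rho_0,\rho_1$, there is an instrument $\{\Lambda_k\}$ of $\Phi_A$ such that $|X_\chsh|\le\chi(p_0,p_1)$, where $p_x(k)=\Tr\Lambda_k(\rho_x)$.

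(ii) Conversely, let $\{\Lambda_k\}$ be an instrument of a channel $\Lambda$, let $\rho_0,\rho_1$ be states and let $p_x(k)=\Tr\Lambda_k(\rho_x)$. Then there is a non-signaling channel $\Phi$ with $\Phi_A=\hat\Lambda$ that attains $X_\chsh=\chi(p_0,p_1)$.
\end{prop}

The proof of (i) combines two known ideas: Bob's action is moved to the environment of $\Phi_A$, as in \cite{ESW}, and the environment is split according to the angle between his observables, as in, e.g., \cite{TomamichelHanggi}.

\begin{proof}
(i) For each $y$, the two outcomes of Bob's measurement define two completely positive maps from Alice's input to her output. They sum to $\Phi_A$ because $\Phi$ is non-signaling. Let $V$ be a Stinespring isometry of $\Phi_A$. By (F1), there are Hermitian contractions $D_y$ on $\Ha_E$ such that
\begin{equation*}
\<A_xB_y\>=\<\zeta_x|A_x\otimes D_y|\zeta_x\>,\qquad \zeta_x=(V\otimes\I_R)\psi_x .
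\end{equation*}
We embed $\Ha_E$ as the first summand of $\Ha_E\oplus\Ha_E$ and replace $D_y$ by
\begin{equation*}
\begin{pmatrix}D_y&(\I-D_y^2)^{1/2}\\(\I-D_y^2)^{1/2}&-D_y\end{pmatrix},
\end{equation*}
so we may assume $D_y^2=\I$. Then $G=D_0D_1+D_1D_0$ commutes with $D_0$ and $D_1$, and $(D_0\pm D_1)^2=2\I\pm G$. Let $G=\sum_k\lambda_kN_k$ be the spectral decomposition and let $\{\Lambda_k\}$ be the instrument given by $\{N_k\}$. Since $p_x(k)=\|(\I\otimes N_k)\zeta_x\|^2$, we obtain
\begin{align*}
|X_\chsh|&\le|\<\zeta_0|A_0\otimes(D_0+D_1)|\zeta_0\>|+|\<\zeta_1|A_1\otimes(D_0-D_1)|\zeta_1\>|\\
&\le\sum_k\Big(p_0(k)\sqrt{2+\lambda_k}+p_1(k)\sqrt{2-\lambda_k}\Big)\le\chi(p_0,p_1),
\end{align*}
where the last step is the Cauchy-Schwarz inequality for each $k$.

(ii) Write $(p_0(k),p_1(k))=r_k(\cos\theta_k,\sin\theta_k)$ with $r_k\ge0$ and let $S_{k,y}=\cos\theta_k\,\sigma_3+(-1)^y\sin\theta_k\,\sigma_1$. Let Bob's input and output be qubits and define
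\begin{equation*}
\Phi(Z\otimes Y)=\sum_{k,y,b}\<y|Y|y\>\;\Lambda_k(Z)\otimes\frac{\I+(-1)^bS_{k,y}}4\otimes|b\>\<b| ,
\end{equation*}
where the first two factors belong to Alice. This is a non-signaling channel with $\Phi_A=\hat\Lambda$ and $\Phi_B(Y)=\Tr(Y)\I/2$. Bob inputs $|y\>$ and reads $b$. Alice inputs $\rho_x$ and measures $\sigma_3$ (for $x=0$) or $\sigma_1$ (for $x=1$) on her additional qubit. Then $\<A_0B_y\>=\sum_kp_0(k)\cos\theta_k$ and $\<A_1B_y\>=(-1)^y\sum_kp_1(k)\sin\theta_k$, so that $X_\chsh=2\sum_kr_k$.
\end{proof}

\begin{theorem}\label{thm:tradeoff}
In every CHSH experiment on a non-signaling channel $\Phi$, in which Alice has probes $\rho_0,\rho_1$,
\begin{equation}\label{eq:fid}
X_\chsh^2+8F\big(\Phi_A^c(\rho_0),\Phi_A^c(\rho_1)\big)^2\le16 .
\end{equation}
In particular,
\begin{equation}\label{eq:kappa}
X_\chsh^2+8\kappa(\Phi_A)^2\le16 ,
\end{equation}
and likewise for Bob. Equality in \eqref{eq:kappa} is attained for every value of $\kappa(\Phi_A)$ in $[0,1]$.
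\end{theorem}

\begin{proof}
By (F1), the distributions $p_x$ in Prop.~\ref{prop:instrument}(i) come from one measurement applied to the states $\Phi_A^c(\rho_x)$. By (F2), $\sum_k\sqrt{p_0(k)p_1(k)}$ is at least the fidelity of these states, which is at least $\kappa(\Phi_A)$. Both inequalities now follow from \eqref{eq:chi}. For equality, apply Prop.~\ref{prop:instrument}(ii) to the two Kraus operators in Example~\ref{exm:deph} and $\rho_x=|x\>\<x|$. This gives $\kappa(\Phi_A)=\gamma$ and $X_\chsh^2=16(p^2+(1-p)^2)=16-8\gamma^2$.
\end{proof}

The two ends of the trade-off have the following meaning.

\begin{coro}
Let $\Lambda$ be a channel. The Tsirelson bound holds for all non-signaling channels with marginal $\hat\Lambda$ if and only if $\Lambda$ is reversible. There is a PR-channel with marginal $\hat\Lambda$ if and only if $\Lambda(|\xi\>\<\eta|)=0$ for some unit vectors $\xi,\eta$.
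\end{coro}

\begin{proof}
One direction of each statement is \eqref{eq:kappa}. If $\Lambda$ is not reversible, then (F1) and (F3) provide an instrument and two states with $p_0\ne p_1$, so that $\chi>2\sqrt2$. If $\kappa(\Lambda)=0$, then $\Lambda^c$ has two orthogonal output states, so we can arrange $p_0p_1=0$ and $\chi=4$. In both cases we apply Prop.~\ref{prop:instrument}(ii).
\end{proof}

By \cite{JPmaxinc}, a pair of two-outcome measurements on channels is maximally incompatible if and only if it has a witness square. This consists of channels $\Lambda_{ij}$, $i,j\in\{0,1\}$, with $\Lambda_{00}+\Lambda_{11}=\Lambda_{01}+\Lambda_{10}$, on which the first measurement gives $i$ and the second gives $j$ with certainty. The relevance of orthogonal probes was observed in \cite{SRCZ}, and the qubit case of the next statement is \cite[Prop.~3]{JP}.

\begin{coro}
A pair of two-outcome measurements on channels of any dimensions is maximally incompatible if and only if the probes have orthogonal supports and each outcome of each measurement is certain on some channel.
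\end{coro}

\begin{proof}
Given a witness square, the second condition is clear, and
\[
\Phi(Z\otimes Y)=\frac12\sum_{y,b}\<y|Y|y\>\Lambda_{b,b\oplus y}(Z)\otimes|b\>\<b|
\]
is a non-signaling channel with $X_\chsh=4$ when Alice uses the given pair and Bob inputs $|y\>$ and reads $b$. By \eqref{eq:fid} and (F2), $F(\rho_0,\rho_1)=0$. Conversely, let the first measurement give $i$ on $\Lambda_i$, let the second give $j$ on $\Lambda_j'$, and let $Q$ be the support projection of $\rho_0$. Then $\Lambda_{ij}(Z)=\Lambda_i(QZQ)+\Lambda_j'(Q^\perp ZQ^\perp)$ is a witness square.
\end{proof}

\section{The special case of minimal dimensions}\label{sec:minimal}

Consider an implementation of $g$ with error $\eps$. From \eqref{eq:subchsh} and \eqref{eq:fid} we get
\begin{equation}\label{eq:probes}
F(\rho_x,\rho_{x'})\le F\big(\Phi_A^c(\rho_x),\Phi_A^c(\rho_{x'})\big)\le\sqrt{8\eps},\qquad x\ne x',
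\end{equation}
and likewise for Bob. Hence an exact implementation has input dimensions at least $m$ and $n$. Both of its outputs have dimension at least $2$, since otherwise $\Phi=\Phi_A\otimes\Phi_B$ and the CHSH inequality holds. We call an implementation \emph{minimal} if its input dimensions are $m$ and $n$ and both outputs are qubits. The ancillas and the measurements remain arbitrary. For the PR-box this is the setting of \cite{JP}.

From now on $N=mn$, $\alpha=(x,y)$ labels a product basis of the input, $C_{\alpha\beta}=\Phi(|\alpha\>\<\beta|)$, and $C=\sum_{\alpha,\beta}C_{\alpha\beta}\otimes|\alpha\>\<\beta|$. The symbol $O(t)$ stands for a quantity of norm at most $Kt$, where $K$ depends only on $m$ and $n$. In particular, $O(0)=0$.

On the output we use the magic basis \cite{HillWootters}, see also \cite{Zhu}. Let $j(z_0,z_1)=(-\bar z_1,\bar z_0)$ on $\mathbb C^2$. Then $jZ^*j^{-1}=\Tr(Z)\I-Z$, and $J=j\otimes j$ is an antiunitary involution. We identify $\mathbb C^2\otimes\mathbb C^2$ with $\mathbb C^4$ through an orthonormal basis of vectors fixed by $J$. The transposition in this basis is
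\begin{equation}\label{eq:transp}
Z^T=JZ^*J=Z+\Tr(Z)\I-\Tr_B(Z)\otimes\I-\I\otimes\Tr_A(Z),
\end{equation}
as one checks on product operators. For a real unit vector $v$ and $Z=vv^T$, Eq.~\eqref{eq:transp} shows that both marginals are $\I/2$, so $v$ is maximally entangled. Let
\begin{equation*}
\Se_N=\Big\{\sum_\ell v_\ell v_\ell^T\otimes M_\ell:\ v_\ell\in\mathbb R^4,\ 0\le M_\ell\in B(\mathbb C^N)\Big\}.
\end{equation*}
Our aim is to approximate $C$ by an element of this convex cone.

Given diagonal contractions $\Omega_1,\dots,\Omega_4$ on $\mathbb C^N$, we define for $T\in B(\mathbb C^N)$
\begin{align}
\Gamma(T)&=\frac12\sum_{i,j=1}^4|i\>\<j|\otimes\big(\Omega_i\Omega_j^*+\Omega_i^*\Omega_j+\Omega_iT\Omega_j+\Omega_i^*T^*\Omega_j^*\big),\label{eq:Gamma}\\
c(T)&=\sum_{i=1}^4\big(\|[T,\Omega_i]\|+\|[T,\Omega_i^*]\|\big).\notag
\end{align}

\begin{prop}\label{prop:normal}
There is $\eps_0>0$, depending only on $m$ and $n$, with the following property. For every minimal implementation of $g$ with error $\eps\le\eps_0$ there are orthonormal bases $\{|x\>\}$, $\{|y\>\}$ of the inputs and traceless Hermitian unitaries $A_x,B_y$ on $\mathbb C^2$ such that the projections $P_\alpha=\frac12(\I+(-1)^{g(x,y)}A_x\otimes B_y)$ satisfy
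\begin{align}
C_{\alpha\beta}&=P_\alpha C_{\alpha\beta}P_\beta+\Oe,\label{eq:support}\\
\|C_{\alpha\beta}\|\,\|P_\alpha-P_\beta\|&=\Oe.\label{eq:product}
\end{align}
Moreover, there are diagonal contractions $\Omega_1,\dots,\Omega_4$ and a contraction $T$ such that
\begin{equation*}
C=\Gamma(T)+\Oe,\qquad c(T)=\Oe .
\end{equation*}
\end{prop}

We prove this in Appendix~\ref{app:normal}.

\begin{lemma}\label{lemma:round}
For all diagonal contractions $\Omega_1,\dots,\Omega_4$ and every contraction $T$ on $\mathbb C^N$ we have $\dist(\Gamma(T),\Se_N)\le K_N\,c(T)$, where $K_N$ depends only on $N$.
\end{lemma}

The proof is in Appendix~\ref{app:round}. For $c(T)=0$ the lemma reduces to the known separability of positive operators on $\mathbb C^2\otimes\mathbb C^N$ that are invariant under partial transposition \cite{KCKL}. What matters here is the linear dependence on $c(T)$. Replacing almost commuting matrices by commuting ones costs the square root of the commutator \cite{PearcyShields}, which would only give $\eps^{1/4}$ below.

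\begin{theorem}\label{thm:main}
There is a constant $K$, depending only on $m$ and $n$, such that for every minimal implementation $\Phi$ of $g$ with error $\eps$ there is a channel
\begin{equation}\label{eq:MP}
\Psi(\rho)=\sum_\ell\Tr(M_\ell\rho)\,|v_\ell\>\<v_\ell|,
\end{equation}
with a POVM $\{M_\ell\}$ and maximally entangled unit vectors $v_\ell$, for which
\begin{equation*}
\|\Phi-\Psi\|_\diamond\le K\sqrt\eps .
\end{equation*}
The channel $\Psi$ is non-signaling and entanglement-breaking.
\end{theorem}

\begin{proof}
Any two channels are at distance at most $2$, so it is enough to consider $\eps$ below a threshold depending on $m$ and $n$. By Prop.~\ref{prop:normal} and Lemma~\ref{lemma:round},
\[
C=\sum_\ell v_\ell v_\ell^T\otimes M_\ell'+\Oe
\]
with real unit vectors $v_\ell$ and $M_\ell'\ge0$. Tracing out the output gives $G:=\sum_\ell M_\ell'=\I+\Oe$, so $G$ is invertible. Conjugation by $\I\otimes G^{-1/2}$ changes the sum by $\Oe$ and turns it into the Choi matrix of \eqref{eq:MP} with $M_\ell=(G^{-1/2}M_\ell'G^{-1/2})^T$. The estimate follows because all norms are equivalent in fixed dimensions. Both marginals of $\Psi$ are completely depolarizing, so $\Psi$ is non-signaling.
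\end{proof}

For the PR-box this is \eqref{eq:intro}, and the case $X_\chsh=4$ recovers \cite[Thm.~2]{JP}. We also obtain a complete list of the exact minimal implementations of any $g$.

\begin{coro}
The channels occurring in exact minimal implementations of $g$ are precisely the following. Choose orthonormal bases $\{|x\>\}$, $\{|y\>\}$ and traceless Hermitian unitaries $A_x,B_y$, and divide the labels $\alpha$ into classes with equal $P_\alpha$. Take a channel \eqref{eq:MP} in which each $M_\ell$ is supported on the span of one class and $v_\ell$ lies in the range of the projection $P_\alpha$ of that class.
\end{coro}

\begin{proof}
Such a channel implements $g$ exactly with the measurements $(|x\>,A_x)$ and $(|y\>,B_y)$. Conversely, for $\eps=0$ the channel $\Phi$ has the form \eqref{eq:MP}, and by \eqref{eq:product} the blocks $C_{\alpha\beta}$ between different classes vanish. We may therefore replace each $M_\ell$ by its nonzero compressions to the classes. Each of these has $\<\alpha|M_\ell|\alpha\>>0$ for some $\alpha$ in its class, and $C_{\alpha\alpha}=P_\alpha C_{\alpha\alpha}P_\alpha$ forces $P_\alpha v_\ell=v_\ell$.
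\end{proof}

We next show that Thm.~\ref{thm:main} is optimal. For operators $R_k:\Ha_{B,\inn}\to\mathbb C^2$, $k=0,\dots,n-1$, with $\sum_kR_k^*R_k=\I$, consider the channel with Kraus operators
\begin{equation}\label{eq:template}
\frac1{\sqrt2}\,|a\>\<x|\otimes\sigma_1^{\,a\oplus g(x,k)}R_k,\qquad a\in\{0,1\},\quad 0\le x<m,\quad 0\le k<n .
\end{equation}
It is non-signaling, with $\Phi_A(Z)=\Tr(Z)\I/2$ and $\Phi_B(Y)=\frac12\sum_{k,b}\sigma_1^bR_kYR_k^*\sigma_1^b$. In the examples Alice and Bob input $|x\>$ and $|y\>$ and measure $\sigma_3$. The choice $R_k=|0\>\<k|$ gives an exact minimal implementation.

\begin{exm}[Optimality of the exponent]\label{exm:sharp}
By flipping Bob's outcomes we may assume $g(0,0)=0$ and $g(0,1)=1$. For $\eps\le1/2$ let
\begin{equation*}
R_0=\sqrt{1-\eps}\,|0\>\<0|+\sqrt\eps\,|1\>\<1|,\qquad
R_1=\sqrt{1-\eps}\,|0\>\<1|+\sqrt\eps\,|1\>\<0|,
\end{equation*}
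and $R_k=|0\>\<k|$ for $k\ge2$. Then \eqref{eq:template} defines a minimal implementation $\Phi$ with error $\eps$. Fix Alice's input to $|0\>$, restrict Bob's input to the span of $|0\>,|1\>$, read Alice's output $a$, apply $\sigma_1^a$ to Bob's output and discard $a$. The resulting qubit channel has Kraus operators $R_0$ and $\sigma_1R_1$, so it is $\Delta_\gamma$ with $\gamma=2\sqrt{\eps(1-\eps)}$. Its normalized Choi state has overlap $(1+\gamma)/2$ with a maximally entangled state. The same operations applied to an entanglement-breaking channel $\Psi$ give a separable state, whose overlap is at most $1/2$. Hence
\begin{equation*}
\|\Phi-\Psi\|_\diamond\ge2\sqrt{\eps(1-\eps)}
\end{equation*}
for every entanglement-breaking $\Psi$, signaling or not.
\end{exm}

\section{Implementations in higher dimensions}\label{sec:higher}

An implementation that is not entanglement-breaking is trivially obtained by tensoring with an identity channel, but this doubles both an input and an output. The following examples show that a single additional dimension, at either end, is enough.

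\begin{exm}[A larger input]\label{exm:input}
Add one vector $|0'\>$ to Bob's input basis and use \eqref{eq:template} with $R_0=|0\>\<0|+|1\>\<0'|$ and $R_k=|0\>\<k|$ for $k\ge1$. This is an exact implementation. If Alice inputs $|0\>$, then any state on the span of $|0\>,|0'\>$ is recovered from the joint output by applying $\sigma_1^{a\oplus g(0,0)}$ to Bob's part. The channel thus transmits a qubit perfectly.
\end{exm}

\begin{exm}[A larger output]\label{exm:output}
Let Bob's output be $\mathbb C^3$ and let the other dimensions be minimal. We may assume $g(0,0)=g(0,1)=0$. Put $u_{y,1}=|1\>$ for all $y$, $u_{y,0}=|0\>$ for $y\ne1$ and $u_{1,0}=|2\>$, and let $w_{xy,a}=|a\>\otimes u_{y,a\oplus g(x,y)}$. Consider the Kraus operators
\begin{equation*}
\frac1{\sqrt2}\big(|w_{00,a}\>\<00|+|w_{01,a\oplus1}\>\<01|\big),\qquad
\frac1{\sqrt2}|w_{\alpha,a}\>\<\alpha|\quad(\alpha\ne00,01),
\end{equation*}
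where $a\in\{0,1\}$. The diagonal blocks $C_{\alpha\alpha}=\frac12\sum_a|w_{\alpha,a}\>\<w_{\alpha,a}|$ have marginals $\I/2$ and $\frac12\sum_b|u_{y,b}\>\<u_{y,b}|$. The only other nonzero blocks are
\begin{equation*}
C_{00,01}=C_{01,00}^*=\frac12\big(|00\>\<11|+|11\>\<02|\big),
\end{equation*}
and both of their partial traces vanish. So we have a non-signaling channel. It implements $g$ exactly if Bob reports $b=1$ on $|1\>$ and $b=0$ otherwise. The partial transpose of $C$ on the input has the diagonal entry $\<02|C_{00,00}|02\>=0$ and, in the same row, the entry $\<02|C_{01,00}|11\>=1/2$. It is therefore not positive, and the channel is not entanglement-breaking.
\end{exm}

\begin{theorem}\label{thm:dim}
Exact implementations of $g$ with input dimensions $d_A,d_B$ and output dimensions $d_A',d_B'$ exist if and only if $d_A\ge m$, $d_B\ge n$ and $d_A',d_B'\ge2$. In this range, all of them are entanglement-breaking if and only if $(d_A,d_B,d_A',d_B')=(m,n,2,2)$.
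\end{theorem}

\begin{proof}
Necessity of the inequalities and existence in the minimal dimensions were shown in Sec.~\ref{sec:minimal}, and exact minimal implementations are entanglement-breaking by Thm.~\ref{thm:main}. Examples~\ref{exm:input} and \ref{exm:output}, and their versions with the parties exchanged, cover the four cases in which one dimension is raised by one. To raise dimensions further, embed the outputs and precede the channel by local channels that act as the identity on the smaller input spaces. This preserves the non-signaling property and the implemented box. The original channel is a restriction of the new one, so the new one is not entanglement-breaking if the original is not.
\end{proof}

In particular, for every $d\ge3$ there is a PR-channel on $\mathbb C^d\otimes\mathbb C^d$ that is not entanglement-breaking. If the outputs are allowed to be large, the quantum one-time pad \cite{AMTW} gives more.

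\begin{prop}\label{prop:reversible}
Every non-signaling channel is obtained from a reversible non-signaling channel with the same inputs by discarding a part of each local output. In particular, there are reversible PR-channels with qubit inputs.
\end{prop}

\begin{proof}
Let $V$ be a Stinespring isometry of $\Phi$, let $d=\dim\Ha_E$ and let $W_1,\dots,W_{d^2}$ be the Weyl unitaries on $\Ha_E$. Put
\[
\tilde\Phi(Z)=\frac1{d^2}\sum_k(\I\otimes W_k)VZV^*(\I\otimes W_k^*)\otimes|k\>\<k|,
\]
and give $\Ha_E$ to Alice and the register $k$ to Bob. Tracing out Bob's output depolarizes $\Ha_E$ and leaves $\Phi_A(\Tr_BZ)\otimes\I/d$. Tracing out Alice's output leaves $\Phi_B(\Tr_AZ)\otimes\I/d^2$. So $\tilde\Phi$ is non-signaling, and discarding the two new registers gives $\Phi$. The channel is reversed by reading $k$, undoing $W_k$ and inverting $V$.
\end{proof}

\section{Conclusions}

We have shown that, in minimal dimensions, a channel that nearly implements an extremal two-outcome box is nearly entanglement-breaking, and we have found the optimal order of the error. This is a property of the minimal dimensions only. By Prop.~\ref{prop:reversible}, no Bell violation by itself forces the whole channel to lose quantum information. What a violation of the Tsirelson bound does force is a loss of coherence in each marginal, and Thm.~\ref{thm:tradeoff} gives the smallest such loss exactly.

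Several questions remain. We have not tried to find the best constant in Thm.~\ref{thm:main} or its growth with $m$ and $n$. The trade-off \eqref{eq:kappa} is tight when one marginal is constrained, and the optimal bound in terms of both $\kappa(\Phi_A)$ and $\kappa(\Phi_B)$ is not known to us. Boxes with more than two outcomes would need other methods, since \eqref{eq:transp} is specific to two qubits.

\appendix

\section{Proof of Prop.~\ref{prop:normal}}\label{app:normal}

Throughout, $\eps$ is sufficiently small in terms of $m$ and $n$. No estimate depends on the dimensions of the ancillas. The statements about Alice hold for Bob as well.

\emph{Step 1: the measurements.} By \eqref{eq:probes}, $\Tr(\rho_x\rho_{x'})\le F(\rho_x,\rho_{x'})^2\le8\eps$ for $x\ne x'$. Let $u_x$ be a unit eigenvector for the largest eigenvalue of $\rho_x$, so that $\rho_x\ge|u_x\>\<u_x|/m$. Then for $x\neq x'$
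\[
\|\sqrt{\rho_x}\,u_{x'}\|^2\le8m\eps,\qquad|\<u_x|u_{x'}\>|^2\le8m^2\eps .
\]
The Gram matrix of the $m$ vectors $u_x\in\mathbb C^m$ is $\I+\Oe$, so there is an orthonormal basis with $|x\>=u_x+\Oe$. It follows that $\<x'|\rho_x|x'\>=O(\eps)$ for $x'\ne x$, and hence $\psi_x=|x\>\otimes r_x+\Oe$ for a unit vector $r_x$.

The probability of $a\oplus b\ne g(x,y)$ has the form $\|L^{1/2}(\psi_x\otimes\phi_y)\|^2$ with $0\le L\le\I$. By the triangle inequality it remains $O(\eps)$ when $\psi_x$ and $\phi_y$ are replaced by the product vectors just found. We can then remove the ancillas by compressing $A_x$ to $\mathbb C^2\otimes r_x$, and similarly for Bob. The sum of the $mn$ error probabilities is affine in each $A_x$ and each $B_y$. Without increasing it, we may therefore replace these operators, one at a time, by extreme points of the set of Hermitian contractions, that is, by Hermitian unitaries.

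The same channel, with the measurements $(|x\>,A_x)$ and $(|y\>,B_y)$, is now an implementation with error $O(\eps)$, and we use only these measurements below. By \eqref{eq:unbiased}, $\<A_x\>=O(\eps)$. This excludes $A_x=\pm\I$, so $A_x$ is traceless. Each $P_\alpha$ thus has rank two, and it is real by \eqref{eq:transp}. If $V$ is a Stinespring isometry of $\Phi$, then $\|((\I-P_\alpha)\otimes\I)V|\alpha\>\|^2=O(\eps)$, which gives \eqref{eq:support}.

\emph{Step 2: the marginals.} By \eqref{eq:probes} and (F2), $\Phi_A(|x\>\<x'|)=\Oe$ for $x\ne x'$. In suitably ordered eigenbases of $A_x$ and $B_y$, the range of $P_\alpha$ is spanned by $|00\>$ and $|11\>$, so $\Tr_B(P_\alpha ZP_\alpha)$ commutes with $A_x$ for every $Z$. Together with \eqref{eq:support} this yields
\[
\Phi_A(|x\>\<x|)=\Tr_BC_{\alpha\alpha}=\tfrac12(\I+\<A_x\>A_x)+\Oe=\tfrac12\I+\Oe .
\]
For $\beta=(x',y')$ the non-signaling condition gives $\Tr_BC_{\alpha\beta}=\delta_{yy'}\Phi_A(|x\>\<x'|)$. Hence both partial traces of $C_{\alpha\beta}$ equal $\delta_{\alpha\beta}\I/2+\Oe$. By \eqref{eq:transp} and trace preservation,
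\begin{equation}\label{eq:sym}
C_{\alpha\beta}^T=C_{\alpha\beta}+\Oe,\qquad\Tr C_{\alpha\beta}=\delta_{\alpha\beta}.
\end{equation}

\emph{Step 3: the off-diagonal blocks.} Let $\alpha\ne\beta$ and let $0\le\theta_1\le\theta_2\le\pi/2$ be the principal angles between the ranges of $P_\alpha$ and $P_\beta$. These ranges have real orthonormal bases $e_1,e_2$ and $f_1,f_2$ with $e_i^Tf_j=\delta_{ij}\cos\theta_i$, and $\|P_\alpha-P_\beta\|=\sin\theta_2$. Write
\[
Z=P_\alpha C_{\alpha\beta}P_\beta=\sum_{i,j=1}^2z_{ij}e_if_j^T .
\]
By \eqref{eq:support} and \eqref{eq:sym}, $Z=Z^T+\Oe$. Therefore $(\I-P_\beta)Z$ and $Z(\I-P_\alpha)$ are $\Oe$. The two vectors $(\I-P_\beta)e_i$ are orthogonal and have norms $\sin\theta_i$, and the same is true of $(\I-P_\alpha)f_i$. We conclude that
\[
z_{ij}\sin\theta_i=\Oe,\qquad z_{ij}\sin\theta_j=\Oe .
\]
So $z_{ij}\sin\theta_2=\Oe$ unless $i=j=1$. For the remaining entry we use $\Tr Z=z_{11}\cos\theta_1+z_{22}\cos\theta_2=\Oe$, which gives
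\[
|z_{11}|\le|z_{11}|\sin\theta_1+|z_{11}|\cos\theta_1\le|z_{22}|+\Oe .
\]
This proves \eqref{eq:product}.

\emph{Step 4: a consistent choice of bases.} Call $\omega$ a frame of $P_\alpha$ if $\omega=(e+ie')/\sqrt2$ for a real orthonormal basis $e,e'$ of its range. Then $\omega,\bar\omega$ is also an orthonormal basis of the range. The real isometry $e_i\mapsto f_i$ from Step 3 moves each unit vector by at most $2\sin(\theta_2/2)\le\sqrt2\sin\theta_2$. Hence every frame of $P_\alpha$ is within $\sqrt2\|P_\alpha-P_\beta\|$ of a frame of $P_\beta$.

Take a minimum spanning tree of the complete graph on the labels, with weights $\|P_\alpha-P_\beta\|$, and choose frames $\omega_\alpha$ successively along its edges in this way. By minimality, each edge on the tree path from $\alpha$ to $\beta$ has weight at most $\|P_\alpha-P_\beta\|$. Thus $\|\omega_\alpha-\omega_\beta\|\le\sqrt2N\|P_\alpha-P_\beta\|$ for all pairs, and
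\begin{equation}\label{eq:frames}
\|C_{\alpha\beta}\|\,\|\omega_\alpha-\omega_\beta\|=\Oe .
\end{equation}

\emph{Step 5: the contraction.} Consider the numbers $\<\omega_\alpha|C_{\alpha\beta}|\omega_\beta\>$ and $\<\bar\omega_\alpha|C_{\alpha\beta}|\bar\omega_\beta\>$. By \eqref{eq:frames}, replacing $\omega_\beta$ by $\omega_\alpha$ changes them by $\Oe$. After this replacement their difference is $\Oe$ by \eqref{eq:sym}, because $\<\omega|Z|\omega\>=\<\bar\omega|Z^T|\bar\omega\>$. Their sum is $\Tr(P_\alpha C_{\alpha\beta})=\delta_{\alpha\beta}+\Oe$. So both equal $\delta_{\alpha\beta}/2+\Oe$.

Put $T_{\alpha\beta}=2\<\omega_\alpha|C_{\alpha\beta}|\bar\omega_\beta\>$. The compression of $C$ to the orthonormal vectors $\omega_\alpha\otimes|\alpha\>$ and $\bar\omega_\alpha\otimes|\alpha\>$ is
\[
\frac12\begin{pmatrix}\I&T\\T^*&\I\end{pmatrix}+\Oe .
\]
It is positive, so $\|T\|\le1+\Oe$. Dividing $T$ by $\max(1,\|T\|)$ makes it a contraction and changes it by $\Oe$. By \eqref{eq:support},
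\[
C_{\alpha\beta}=\tfrac12\Big(\delta_{\alpha\beta}\big(|\omega_\alpha\>\<\omega_\alpha|+|\bar\omega_\alpha\>\<\bar\omega_\alpha|\big)+T_{\alpha\beta}|\omega_\alpha\>\<\bar\omega_\beta|+(T^*)_{\alpha\beta}|\bar\omega_\alpha\>\<\omega_\beta|\Big)+\Oe .
\]
With $\Omega_i=\sum_\alpha\<i|\omega_\alpha\>\,|\alpha\>\<\alpha|$, this reads $C=\Gamma(T)+\Oe$. Finally, the entries of $[T,\Omega_i]$ and $[T,\Omega_i^*]$ have modulus at most $2\|C_{\alpha\beta}\|\,\|\omega_\alpha-\omega_\beta\|$, so $c(T)=\Oe$ by \eqref{eq:frames}. \qed

\section{Proof of Lemma~\ref{lemma:round}}\label{app:round}

In this appendix the constants in $O(\cdot)$ depend only on $N$, and $|\cdot|$ is the Euclidean norm on $\mathbb C^4$. We begin with two statements on almost commuting matrices. The first uses the familiar method of cutting a spectrum at a gap, cf.~\cite{PearcyShields}.

\begin{lemma}\label{lemma:basis}
Let $L_1,\dots,L_4$ be Hermitian operators on $\mathbb C^N$ with $\|[L_i,L_j]\|\le\eta$. Then there is an orthonormal basis $\{|a\>\}$ such that the vectors $l_{ab}=(\<a|L_i|b\>)_{i=1}^4$ satisfy
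\begin{equation}\label{eq:basis}
|l_{ab}|\,\big(|l_{ab}|+|l_{aa}-l_{bb}|\big)=O(\eta),\qquad a\ne b .
\end{equation}
\end{lemma}

\begin{proof}
We use induction on $N$. Let $r$ be the largest diameter of the spectrum of an $L_i$, say that of $L_1$. If $r=0$, any basis will do. Otherwise, since subtracting multiples of $\I$ affects neither the hypothesis nor \eqref{eq:basis}, we may assume $\|L_i\|\le r$. The spectrum of $L_1$ has a gap of length at least $r/N$. Let $Q$ be the spectral projection above this gap. In an eigenbasis of $L_1$, the bound on $[L_1,L_i]$ shows that the entries of $QL_iQ^\perp$ have modulus at most $N\eta/r$. Thus $\|QL_iQ^\perp\|=O(\eta/r)$. This norm is also at most $r$, so its square is $O(\eta)$. Consequently
\[
[QL_iQ,QL_jQ]=Q[L_i,L_j]Q-QL_iQ^\perp L_jQ+QL_jQ^\perp L_iQ=O(\eta),
\]
and similarly for $Q^\perp$. The induction hypothesis gives bases of the ranges of $Q$ and $Q^\perp$ within which \eqref{eq:basis} holds. If $a$ and $b$ belong to different ranges, the two factors in \eqref{eq:basis} are $O(\eta/r)$ and $O(r)$.
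\end{proof}

\begin{lemma}\label{lemma:quadratic}
Under the assumptions of Lemma~\ref{lemma:basis}, the operator $Z=\sum_{i,j}|i\>\<j|\otimes L_iL_j$ satisfies $\dist(Z,\Se_N)=O(\eta)$.
\end{lemma}

\begin{proof}
For $N=1$ we have $Z\in\Se_1$, so let $N\ge2$. In the basis of Lemma~\ref{lemma:basis}, $Z=\sum_{a,b}Z_{ab}\otimes|a\>\<b|$ with $Z_{ab}=\sum_cl_{ac}l_{cb}^T$. The vectors $l_{aa}$ are real and $l_{ba}=\bar l_{ab}$. Write $u\vee v=uv^T+vu^T$. By \eqref{eq:basis},
\[
Z_{aa}=l_{aa}l_{aa}^T+O(\eta),\qquad Z_{ab}=\tfrac12(l_{aa}+l_{bb})\vee l_{ab}+O(\eta)\quad(a\ne b).
\]
For a pair $a<b$ put
\[
\mu=\tfrac12(l_{aa}+l_{bb}),\quad h=\tfrac12(l_{aa}-l_{bb}),\quad \Pi=|a\>\<a|+|b\>\<b|,\quad\tau=|a\>\<a|-|b\>\<b| ,
\]
and let $(k,\sigma)$ be one of the two pairs
\[
\big(2(N-1)\,\mathrm{Re}\,l_{ab},\ |a\>\<b|+|b\>\<a|\big),\qquad\big(2(N-1)\,\mathrm{Im}\,l_{ab},\ i|a\>\<b|-i|b\>\<a|\big).
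\]
To each of these $N(N-1)$ choices we assign the operator
\[
Y=(\mu\mu^T+hh^T)\otimes\Pi+(\mu\vee h)\otimes\tau+(\mu\vee k)\otimes\sigma .
\]
Its first two terms add up to $l_{aa}l_{aa}^T\otimes|a\>\<a|+l_{bb}l_{bb}^T\otimes|b\>\<b|$, and each index occurs in $2(N-1)$ choices. Hence $Z=\frac1{2(N-1)}\sum Y+O(\eta)$, and it suffices to approximate each $Y$.

If $k=0$, then $Y\in\Se_N$. Otherwise let $t=|h|/(|h|+|k|)$ and
\[
Y'=t\sum_\pm\Big(\mu\pm\frac ht\Big)\Big(\mu\pm\frac ht\Big)^T\otimes\frac{\Pi\pm\tau}2
+(1-t)\sum_\pm\Big(\mu\pm\frac k{1-t}\Big)\Big(\mu\pm\frac k{1-t}\Big)^T\otimes\frac{\Pi\pm\sigma}2 ,
\]
where the first sum is omitted if $h=0$. Since $\Pi\pm\tau\ge0$ and $\Pi\pm\sigma\ge0$, we have $Y'\in\Se_N$. Expanding the products gives
\[
Y'-Y=\Big(\frac{1-t}t\,hh^T+\frac1{1-t}\,kk^T\Big)\otimes\Pi ,
\]
again without the first term if $h=0$. The norm of this operator is at most $|k|(2|h|+|k|)$, which is $O(\eta)$ by \eqref{eq:basis}.
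\end{proof}

We now prove Lemma~\ref{lemma:round} in three stages. Note that $c$ is a seminorm, $c(\I)=0$, $c(T^*)=c(T)$, and $c(ST)\le c(S)+c(T)$ for contractions $S,T$. On a direct sum of copies of $\mathbb C^N$ we define $\Gamma$ and $c$ using the direct sums of copies of the $\Omega_i$.

\emph{Squares of unitaries.} Let $U$ be unitary and put $L_i=(\Omega_iU+U^*\Omega_i^*)/\sqrt2$. Then
\[
2L_iL_j=\Omega_i\Omega_j^*+U^*\Omega_i^*\Omega_jU+\Omega_iU\Omega_jU+U^*\Omega_i^*U^*\Omega_j^* .
\]
Moving $U$ or $U^*$ past one of the diagonal factors costs $O(c(U))$, and the diagonal factors commute with each other. It follows that $[L_i,L_j]=O(c(U))$ and $\sum_{i,j}|i\>\<j|\otimes L_iL_j=\Gamma(U^2)+O(c(U))$. By Lemma~\ref{lemma:quadratic},
\begin{equation}\label{eq:unitary}
\dist(\Gamma(U^2),\Se_N)=O(c(U)).
\end{equation}

\emph{Partial isometries.} Let $R$ be a partial isometry. Its Halmos dilation $H$ \cite{Halmos} and the operator $U$,
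\[
H=\begin{pmatrix}R&\I-RR^*\\\I-R^*R&-R^*\end{pmatrix},\qquad U=\begin{pmatrix}0&H\\\I&0\end{pmatrix},
\]
are unitary, with $U^2=H\oplus H$ and $c(U)=O(c(R))$. The compression from $\mathbb C^{4N}$ to the first summand $\mathbb C^N$ maps $\Gamma(U^2)$ to $\Gamma(R)$ and $\Se_{4N}$ into $\Se_N$. So \eqref{eq:unitary}, applied in dimension $4N$, gives
\begin{equation}\label{eq:partial}
\dist(\Gamma(R),\Se_N)=O(c(R)).
\end{equation}

\emph{General contractions.} We average over spectral cut-offs, a device that goes back to Connes \cite{Connes}. Let $T=\sum_ks_k|u_k\>\<w_k|$ be a singular value decomposition and let $R_t=\sum_{s_k>t}|u_k\>\<w_k|$. Then $T=\int_0^1R_t\,dt$ is a finite convex combination of partial isometries. Write
\[
\tilde T=\begin{pmatrix}0&T\\T^*&0\end{pmatrix},
\]
and let $f_t(\lambda)=\sgn\lambda$ for $|\lambda|>t$ and $f_t(\lambda)=0$ otherwise, so that $f_t(\tilde T)=\tilde R_t$. Each $f_t$ is nondecreasing and $\int_0^1f_t(\lambda)\,dt=\lambda$ on $[-1,1]$. Therefore $\int_0^1|f_t(\lambda)-f_t(\lambda')|\,dt=|\lambda-\lambda'|$. In an eigenbasis of $\tilde T$ this means that, for every operator $D$ and every matrix entry $(p,q)$,
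\[
\int_0^1\big|[\tilde R_t,D]_{pq}\big|\,dt=\big|[\tilde T,D]_{pq}\big| .
\]
Summing over the entries, with $D=\Omega_i\oplus\Omega_i$ and $D=\Omega_i^*\oplus\Omega_i^*$, gives $\int_0^1c(R_t)\,dt=O(c(T))$. Since $\Gamma$ is affine over the reals and the distance to a convex set is a convex function, \eqref{eq:partial} yields
\[
\dist(\Gamma(T),\Se_N)\le\int_0^1\dist(\Gamma(R_t),\Se_N)\,dt=O(c(T)).
\]
This completes the proof. \qed

\begin{thebibliography}{99}
\bibitem{CHSH} J. F. Clauser, M. A. Horne, A. Shimony, and R. A. Holt, Phys. Rev. Lett. \textbf{23}, 880 (1969).
\bibitem{Cirelson} B. S. Cirel'son, Lett. Math. Phys. \textbf{4}, 93 (1980).
\bibitem{PR} S. Popescu and D. Rohrlich, Found. Phys. \textbf{24}, 379 (1994).
\bibitem{BGNP} D. Beckman, D. Gottesman, M. A. Nielsen, and J. Preskill, Phys. Rev. A \textbf{64}, 052309 (2001).
\bibitem{PHHH} M. Piani, M. Horodecki, P. Horodecki, and R. Horodecki, \emph{On quantum non-signalling boxes}, arXiv:quant-ph/0505110.
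\bibitem{HobanSainz} M. J. Hoban and A. B. Sainz, \emph{A channel-based framework for steering, non-locality and beyond}, arXiv:1708.00750.
\bibitem{PlavalaZiman} M. Pl\'avala and M. Ziman, \emph{Popescu-Rohrlich box implementation in general probabilistic theory of processes}, arXiv:1708.07425.
\bibitem{JP} A. Jen\v{c}ov\'a and M. Pl\'avala, \emph{Structure of quantum and classical implementations of Popescu-Rohrlich box}, arXiv:1907.08933.
\bibitem{DFP} G. M. D'Ariano, S. Facchini, and P. Perinotti, Phys. Rev. Lett. \textbf{106}, 010501 (2011).
\bibitem{Schmid} D. Schmid, H. Du, M. Mudassar, G. Coulter-de Wit, D. Rosset, and M. J. Hoban, Quantum \textbf{5}, 419 (2021).
\bibitem{KSB} Hari Krishnan SV, A. Sanpera, and S. S. Bhattacharya, \emph{Genuinely nonlocal no-signaling measurements: quantum theory and beyond}, arXiv:2612.13158.
\bibitem{Lodyga} J. {\L}odyga, W. K{\l}obus, R. Ramanathan, A. Grudka, M. Horodecki, and R. Horodecki, \emph{Measurement uncertainty from no-signaling and non-locality}, arXiv:1702.00078.
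\bibitem{LLP} T. Lawson, N. Linden, and S. Popescu, \emph{Biased nonlocal quantum games}, arXiv:1011.6245.
\bibitem{RamanathanLiu} R. Ramanathan and Y. Liu, \emph{Quantum nonlocality and device-independent randomness robust to relaxations of Bell assumptions}, arXiv:2512.18513.
\bibitem{Sengupta} K. Sengupta and L. Wooltorton, \emph{Quantum nonlocality and device-independent randomness are robust to noisy signaling channels}, arXiv:2605.21293.
\bibitem{Zapatero} V. Zapatero and M. Curty, \emph{Device-independent quantum cryptography with input leakage}, arXiv:2604.20573.
\bibitem{Raginsky} M. Raginsky, J. Math. Phys. \textbf{44}, 5003 (2003).
\bibitem{Watrous} J. Watrous, \emph{The Theory of Quantum Information} (Cambridge University Press, 2018), Chap.~3.
\bibitem{KL} E. Knill and R. Laflamme, Phys. Rev. A \textbf{55}, 900 (1997).
\bibitem{HSR} M. Horodecki, P. W. Shor, and M. B. Ruskai, Rev. Math. Phys. \textbf{15}, 629 (2003).
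\bibitem{Ziman} M. Ziman, Phys. Rev. A \textbf{77}, 062112 (2008).
\bibitem{CDP} G. Chiribella, G. M. D'Ariano, and P. Perinotti, Phys. Rev. A \textbf{80}, 022339 (2009).
\bibitem{BarrettPironio} J. Barrett and S. Pironio, Phys. Rev. Lett. \textbf{95}, 140401 (2005).
\bibitem{JonesMasanes} N. S. Jones and Ll. Masanes, Phys. Rev. A \textbf{72}, 052312 (2005).
\bibitem{ESW} T. Eggeling, D. Schlingemann, and R. F. Werner, Europhys. Lett. \textbf{57}, 782 (2002).
\bibitem{TomamichelHanggi} M. Tomamichel and E. H\"anggi, \emph{The link between entropic uncertainty and nonlocality}, arXiv:1108.5349.
\bibitem{JPmaxinc} A. Jen\v{c}ov\'a and M. Pl\'avala, Phys. Rev. A \textbf{96}, 022113 (2017).
\bibitem{SRCZ} M. Sedl\'ak, D. Reitzner, G. Chiribella, and M. Ziman, \emph{Incompatible measurements on quantum causal networks}, arXiv:1511.00976.
\bibitem{HillWootters} S. Hill and W. K. Wootters, Phys. Rev. Lett. \textbf{78}, 5022 (1997).
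\bibitem{Zhu} H. Zhu, \emph{Hiding and masking quantum information in complex and real quantum mechanics}, arXiv:2010.07843.
\bibitem{KCKL} B. Kraus, J. I. Cirac, S. Karnas, and M. Lewenstein, Phys. Rev. A \textbf{61}, 062302 (2000).
\bibitem{PearcyShields} C. Pearcy and A. Shields, J. Funct. Anal. \textbf{33}, 332 (1979).
\bibitem{AMTW} A. Ambainis, M. Mosca, A. Tapp, and R. de Wolf, in \emph{Proceedings of the 41st Annual Symposium on Foundations of Computer Science} (IEEE, 2000), p.~547.
\bibitem{Halmos} P. R. Halmos, Summa Brasil. Math. \textbf{2}, 125 (1950).
\bibitem{Connes} A. Connes, Ann. of Math. \textbf{104}, 73 (1976).
\end{thebibliography}

\end{document}
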